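# Minimizing the Continuous Diameter with Many Shortcuts: The Approximation Threshold Is Three

Claude

*Autonomous unpublished manuscript*

**Abstract**

We add $k$ straight-line shortcuts to a geometric network so that the largest distance between two points along the resulting network, its *continuous diameter*, becomes as small as possible. The number $k$ is part of the input. We show that the threshold for approximating this problem in polynomial time is exactly three, unless P = NP. For every fixed $\varepsilon>0$, we achieve the ratio $3+\varepsilon$ with at most $k$ shortcuts. Achieving the ratio $3-\varepsilon$ is NP-hard, even with any constant multiple of $k$ shortcuts. We also show that the problem has no polynomial-time approximation scheme for trees, unless P = NP. All results hold for the discrete diameter as well, where the best previous ratio was four.

*Keywords:* Geometric Network, Augmentation, Continuous Diameter, Shortcut, Approximation Algorithm, Hardness of Approximation

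## 1. Introduction

A *geometric network* $G$ is a connected graph whose vertices lie in the Euclidean plane and whose $n$ edges are line segments, weighted by their lengths. A *point of* $G$ is given by an edge and a relative position on that edge. Edges may cross or overlap, but a path can change edges only at a common vertex. We write $d_G(p,q)$ for the length of a shortest path between two points of $G$, and $|pq|$ for their Euclidean distance. The *continuous diameter* is $\operatorname{diam}(G)=\max_{p,q\in G}d_G(p,q)$. The *discrete diameter* is the same maximum taken over vertices only.

A *shortcut* is a segment $pq$ with $p,q\in G$. It has length zero when $p$ and $q$ share a location. For a set $F$ of shortcuts, the network $G+F$ arises by subdividing $G$ at their endpoints and inserting each shortcut as an edge. The points on the shortcuts count towards $\operatorname{diam}(G+F)$. The set $F$ is *useful* when $\operatorname{diam}(G+F)<\operatorname{diam}(G)$. Given $G$ and $k\ge1$, we seek at most $k$ shortcuts that come close to

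$$\operatorname{opt}_k(G)=\inf_{|F|\le k}\operatorname{diam}(G+F).$$

In the discrete version of the problem, shortcuts join vertices and we minimize the discrete diameter.

De Carufel, Grimm, Maheshwari, Schirra, and Smid [1] solve the case of one shortcut for a tree in $O(n\log n)$ time. They close by asking about networks with multiple shortcuts and, in particular, about the number of shortcuts needed to reduce the continuous diameter of a tree.

*Our Contributions.* We determine how well the general problem can be approximated.

1. For every fixed $\varepsilon>0$, we find at most $k$ shortcuts $F$ with $\operatorname{diam}(G+F)\le(3+\varepsilon)\operatorname{opt}_k(G)$ in time polynomial in $n$ and $k$.
2. For all fixed $\varepsilon>0$ and $c\ge1$, it is NP-hard to distinguish networks where $k$ shortcuts shrink the diameter by a factor of $3-\varepsilon$ from networks where no $ck$ shortcuts are useful. Thus, the ratio three is optimal.
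3. For trees, it is NP-hard to achieve any fixed ratio below $81/80$.

### 1.1. Related Work

In the *abstract and discrete setting*, minimizing the diameter with $k$ new edges is NP-hard [2]. For unit weights, Li et al. [3] connect $k+1$ cluster centers by a star and obtain a constant ratio. Bilò et al. [4] sharpen this analysis, and they prove lower bounds that approach two when all new edges have a common weight. For arbitrary weights, Frati et al. [5] achieve the ratio four in time exponential in $k$, and the ratio three with $k(k+1)^2$ new edges.

In the *geometric and discrete setting*, introduced by Große et al. [6], one shortcut for a tree can be found in $O(n\log n)$ time [7]. For multiple shortcuts, Bilò et al. [8] show that the star of Li et al. has ratio four. They state this for trees, but the argument applies to every graph in a metric space. To our knowledge, no better polynomial-time ratio was known for networks in the plane. For the radius, Gudmundsson et al. [9] give a 3-approximation and a lower bound of $5/3$. They minimize the radius of a tree exactly, which gives the ratio two for its discrete diameter.

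In the *geometric and continuous setting*, algorithms are known for one shortcut for a path, two shortcuts for a convex cycle [10], and one shortcut for a tree [1]. In the *planar model*, where crossings become vertices, Cáceres et al. [11] prove that finding the fewest useful shortcuts is NP-hard for disconnected inputs. Garijo et al. [12] compute one optimal shortcut in that model and leave the case $k>1$ open.

Our algorithm uses the farthest-point rule of Gonzalez [13], as do the algorithms in [4, 5, 8]. Our main lower bound starts from the hardness of asymmetric $k$-center due to Chuzhoy et al. [14], and it uses the center-capturing vertices of Panigrahy and Vishwanathan [15]. Jin et al. [16] attach covering gadgets recursively along paths to obtain conditional lower bounds approaching two for $k$-center in unweighted graphs. Our network is recursive in a similar way.

### 1.2. Structure and Results

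In Section 2, we show that some nearly optimal solution contains a *core*: a constant number of shortcuts that bring a set of geometric landmarks close together. In Section 3, we guess the core and spend the remaining budget on very short shortcuts to the landmarks. This gives the upper bound (Theorem 6). In Section 4, we prove the matching lower bound (Theorem 11 and Corollary 12). In Section 5, we treat trees (Theorem 15). The algorithm runs on the real RAM.

## 2. Preparations for the Algorithm

Fix $0<\varepsilon<1/2$, and let $\Delta$ be the largest Euclidean distance between two vertices of $G$. No path in an augmented network is shorter than the segment between its ends, so $\Delta\le\operatorname{opt}_k(G)$.

### 2.1. Discretization

We subdivide each edge into $\lceil k/\varepsilon\rceil$ equal pieces, each of length at most $\varepsilon\Delta/k$. Let $V$ be the resulting vertex set. A *vertex shortcut* has both endpoints in $V$. We write $\operatorname{diam}_V$ for the largest network distance between two vertices of $V$. Let $D$ be the minimum of $\operatorname{diam}_V(G+F)$ over all sets $F$ of at most $k$ vertex shortcuts.

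**Lemma 1** *We have $\Delta\le D\le(1+2\varepsilon)\operatorname{opt}_k(G)$.*

PROOF. The first inequality holds because network distances dominate Euclidean distances. For the second, take any $k$ or fewer shortcuts and move each endpoint along $G$ to a nearest vertex. Each endpoint moves by at most $\varepsilon\Delta/(2k)$. Crossing a moved shortcut, including the walks to and from its new endpoints, costs at most $2\varepsilon\Delta/k$ more than before. A shortest path crosses each shortcut at most once, so $D\le\operatorname{opt}_k(G)+2\varepsilon\Delta$. □

Let $W\subseteq V$ be a maximal set of vertices whose pairwise Euclidean distances exceed $\varepsilon\Delta$. We call them *landmarks*. Every vertex lies within Euclidean distance $\varepsilon\Delta$ of a landmark. We have $|W|\ge2$, and $|W|=O(\varepsilon^{-2})$ by an area argument. Let $\mu=\binom{|W|}{2}$.

### 2.2. Separated Vertices

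The following fact is known [5, Claim 1]. We include a short proof.

**Lemma 2** *Let $X$ be a set of vertices whose pairwise distances in a network $N$ exceed $\lambda$. If all these distances are at most $\lambda$ in $N+R$, then $|X|\le|R|+1$.*

PROOF. It suffices to show that, after adding one shortcut $pq$, we can restore the hypothesis by deleting one vertex from $X$. We delete a vertex $z$ that minimizes $\min\{d_N(z,p),d_N(z,q)\}$. Without loss of generality, the minimum is $d_N(z,p)$. Suppose two remaining vertices $x,y$ satisfy $d_N(x,p)+|pq|+d_N(q,y)\le\lambda$. Then

$$d_N(x,z)\le d_N(x,p)+d_N(p,z)\le d_N(x,p)+d_N(q,y)\le\lambda,$$

which is a contradiction. □

### 2.3. Cores

Joining all pairs of landmarks would cost $\mu$ shortcuts that the budget may not provide. We therefore connect the landmarks with shortcuts taken from an optimal solution. A path in that solution may use many shortcuts, so we first reduce their number. The shortcuts that leave the path cannot be discarded, because other paths may rely on them. We rewire them instead.

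**Lemma 3 (Straightening)** *Let $C$ and $R$ be sets of vertex shortcuts, let $u,v\in V$, let $\lambda=d_{G+C+R}(u,v)$, and let $\delta>0$. There are sets $A$ and $R'$ of vertex shortcuts such that*

1. *$|A|+|R'|\le|R|$ and $|A|\le2\lambda/\delta+2$,*
2. *$G+C+A$ contains a path from $u$ to $v$ of length at most $\lambda$ that uses every shortcut in $A$, and*
3. *$d_{G+C+A+R'}(y,z)\le d_{G+C+R}(y,z)+4\delta$ for all $y,z\in V$.*

PROOF. Let $P$ be a shortest path from $u$ to $v$ in $G+C+R$. Let $p_1q_1,\dots,p_tq_t$ be the shortcuts of $R$ on $P$, ordered and directed along $P$. We group them into *blocks*. A block starts with the first shortcut $p_iq_i$ that is not yet in a block, and it contains every later $p_lq_l$ with $d_P(q_i,q_l)\le\delta$. The vertices $q_i$ of the first shortcuts of different blocks are more than $\delta$ apart along $P$. Hence, there are at most $\lambda/\delta+1$ blocks.

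For a block with indices $i,\dots,j$, we keep $p_iq_i$ and replace $p_lq_l$ with $q_iq_l$ for $i<l\le j$. We put $p_iq_i$ into $A$ and, if $j>i$, we also put $q_iq_j$ into $A$. The other new shortcuts form $R'$, together with the shortcuts of $R$ outside $P$. This proves the first statement.

Let $P'$ arise from $P$ by replacing, in each block with $j>i$, the sub-path from $q_i$ to $q_j$ with the shortcut $q_iq_j$. No replacement increases the length, so $P'$ proves the second statement.

Let $d'$ denote the distance in $G+C+A+R'$. For a vertex $y$ of $P'$, let $\hat y=y$. Any other vertex $y$ of $P$ lies between $q_l$ and $p_{l+1}$, where $i\le l<j$ for some block $i,\dots,j$. In this case, let $\hat y=q_i$. The sub-path from $q_l$ to $y$ belongs to $G+C$, so

$$d'(\hat y,y)\le|q_iq_l|+d_P(q_l,y)\le d_P(\hat y,y)\le\delta .$$

For any two vertices $y,z$ of $P$, it follows that

$$
\begin{aligned}
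d'(y,z)&\le d_{P'}(\hat y,\hat z)+2\delta\\
&\le d_P(\hat y,\hat z)+2\delta &&(P'\text{ only cuts }P\text{ short})\\
&\le d_P(y,z)+4\delta\\
&= d_{G+C+R}(y,z)+4\delta &&(P\text{ is a shortest path}).
\end{aligned}
$$

Finally, consider a shortest path between two arbitrary vertices in $G+C+R$. If it meets $P$, we apply this bound to its first and last vertex on $P$. The rest of the path uses no edge of $P$, so it is unaffected by the rewiring. This proves the third statement. □

**Lemma 4 (Core Lemma)** *Let $D'=(1+\varepsilon)D$. There are sets $C$ and $R$ of vertex shortcuts with $|C|+|R|\le k$ such that*

1. *$\operatorname{diam}_V(G+C+R)\le D'$,*
2. *any two landmarks are joined by a path of length at most $D'$ in $G+C$, and every shortcut in $C$ lies on one of these paths, and*
3. *$|C|\le18\mu^2/\varepsilon$.*

PROOF. We start with $C=\emptyset$ and a set $R$ that attains $D$. For each pair of landmarks in turn, we apply Lemma 3 with $\delta=\varepsilon D/(4\mu)$, add $A$ to $C$, and replace $R$ with $R'$.

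The number of shortcuts never grows. The value $\operatorname{diam}_V(G+C+R)$ grows by at most $4\mu\delta=\varepsilon D$ in total, so $\lambda\le D'\le2D$ in every round. Each round adds at most $4D/\delta+2\le18\mu/\varepsilon$ shortcuts to $C$. Shortcuts in $C$ are never rewired, so the path built in one round survives all later rounds. □

We call such a set $C$ a *core*.

## 3. Approximation Algorithm

The algorithm tries every set $C$ of at most $\min\{k,18\mu^2/\varepsilon\}$ vertex shortcuts. For each of them, it sets $k'=k-|C|$ and proceeds as follows.

1. For $i=1,\dots,k'$, choose a vertex $x_i$ that is farthest from $W\cup\{x_1,\dots,x_{i-1}\}$ in $G+C$.
2. Join each $x_i$ to a Euclidean nearest landmark by a shortcut, called a *spoke*. Let $F$ consist of $C$ and the spokes.
3. Compute $\operatorname{diam}(G+F)$, which takes polynomial time [17].

The algorithm reports the best set $F$ that it encounters. Always $|F|\le k$.

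**Lemma 5** *If $C$ is a core, then every vertex has distance at most $D'$ from $W\cup\{x_1,\dots,x_{k'}\}$ in $G+C$.*

PROOF. Assume, for a contradiction, that some vertex $x_{k'+1}$ is farther away. By the choice in Step 1, each $x_i$ then has distance more than $D'$ from $W\cup\{x_1,\dots,x_{i-1}\}$. Together with any one landmark, we obtain $k'+2$ vertices whose pairwise distances in $G+C$ exceed $D'$. The set $R$ from Lemma 4 reduces all these distances to at most $D'$, and $|R|\le k'$. This contradicts Lemma 2 for the network $G+C$. □

Applying Lemma 2 to $G+C$, rather than to $G$, is what makes the core affordable: each shortcut in the core saves one spoke.

**Theorem 6** *For every geometric network $G$ with $n$ edges, every $k\ge 1$, and every fixed $\varepsilon>0$, we can find at most $k$ shortcuts $F$ with $\operatorname{diam}(G+F)\le(3+\varepsilon)\operatorname{opt}_k(G)$ in time polynomial in $n$ and $k$.*

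PROOF. Consider the iteration in which $C$ is a core. We bound the distance in $G+F$ from an arbitrary point $z$ to the nearest landmark.

1. Suppose $z\in G$. Then $z$ is within $\varepsilon\Delta/2$ of a vertex, and each spoke has length at most $\varepsilon\Delta$. By Lemma 5, the distance is at most $D'+\frac32\varepsilon\Delta$.
2. Suppose $z$ lies on a spoke. Then the distance is at most $\varepsilon\Delta$.
3. Suppose $z$ lies on a shortcut in $C$. Then $z$ lies on a path of length at most $D'$ between two landmarks, so the distance is at most $D'/2$.

Any two landmarks are within distance $D'$ of each other. By Lemma 1,

$$\operatorname{diam}(G+F)\le3D'+3\varepsilon\Delta\le(3+6\varepsilon)(1+2\varepsilon)\operatorname{opt}_k(G)\le(3+18\varepsilon)\operatorname{opt}_k(G).$$

Since $|V|=O(nk/\varepsilon)$ and $\mu=O(\varepsilon^{-4})$, the running time is $(nk/\varepsilon)^{O(\varepsilon^{-9})}$. Rescaling $\varepsilon$ completes the proof. □

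Apart from the triangle inequality, the geometry enters only through the bound on $|W|$. Theorem 6 therefore holds in $\mathbb R^d$ for every fixed $d$. For the discrete problem, we skip the subdivision and evaluate $\operatorname{diam}_V$ in Step 3. This gives the ratio $3+\varepsilon$ in every metric space of bounded doubling dimension.

## 4. Usefulness

We show that the ratio three cannot be improved. The continuous diameter poses a particular obstacle to such a proof. In a yes-instance, every point of every gadget must be close to a shortcut, including the points on paths that the solution ignores. We serve these points with further gadgets, recursively. In a no-instance, the added gadgets must not open any short route.

### 4.1. Covering Digraphs

In a digraph with vertex set $U$, let $\operatorname{dist}(u,v)$ be the least number of arcs on a path from $u$ to $v$. A set $S\subseteq U$ is an *$h$-cover* when $\operatorname{dist}(S,v)\le h$ for all $v\in U$. The proof that asymmetric $k$-center has no constant-factor approximation establishes the following gap.

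**Theorem 7 (Chuzhoy et al. [14])** *For every fixed integer $h\ge1$, it is NP-hard to distinguish, given a digraph and an integer $K$, whether there is a $1$-cover of size at most $K$ or no $h$-cover of size at most $K$.*

We need this gap to survive a larger budget. We derive this from Theorem 7 with the technique of Panigrahy and Vishwanathan [15].

**Lemma 8** *For all fixed integers $h,c\ge1$, it is NP-hard to distinguish whether a digraph has a $1$-cover of size at most $K$ or no $h$-cover of size at most $cK$.*

PROOF. Let $a=2c$, and take an instance of Theorem 7 with parameter $4ah$. Call $v$ *capturing* when $\operatorname{dist}(v,u)\le2a$ for all $u$ with $\operatorname{dist}(u,v)\le1$. Starting from $Z=\emptyset$, we add capturing vertices $v$ with $\operatorname{dist}(Z,v)>2a+1$ to $Z$ for as long as possible.

Suppose there is a $1$-cover $S$ with $|S|\le K$. We claim that $|Z|\le K$ and that at most $(K-|Z|)/a$ further vertices extend $Z$ to a $4a$-cover.

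For each $v$, choose $s(v)\in S$ with $\operatorname{dist}(s(v),v)\le1$. For $z\in Z$, we have $\operatorname{dist}(z,s(z))\le2a$, so no vertex $z'$ added after $z$ has $s(z')=s(z)$. Hence, $|Z|\le K$, and the set $S'=\{s\in S:\operatorname{dist}(Z,s)>2a+1\}$ has size at most $K-|Z|$.

No $s\in S'$ is capturing, so $s$ has an in-neighbor $u$ with $\operatorname{dist}(s,u)>2a$. Setting $\pi(s)=s(u)$ gives

$$\operatorname{dist}(\pi(s),s)\le2\qquad\text{and}\qquad\operatorname{dist}(s,\pi(s))\ge2a .$$

A *chain* is a sequence $s,\pi(s),\dots,\pi^{a-1}(s)$ within $S'$. Its members are distinct: otherwise, some member $s'$ would satisfy $\operatorname{dist}(s',\pi(s'))<2a$. Choose a maximal family of disjoint chains, and let $S''$ be the set of their last members. Then $|S''|\le(K-|Z|)/a$.

If $s\in S$ starts a chain, then this chain meets a chosen one, and $\operatorname{dist}(S'',s)\le2(2a-2)$. Otherwise, $\pi^i(s)\in S\setminus S'$ for some $0\le i<a$, and $\operatorname{dist}(Z,s)\le2a+1+2(a-1)=4a-1$. Thus, $Z\cup S''$ is a $4a$-cover, as claimed.

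If $K-|Z|<a$, the claim decides the instance: it is a yes-instance exactly when $|Z|\le K$ and $Z$ is a $4a$-cover. Otherwise, we build a digraph on $U$ and one new vertex $\rho$. It has an arc $uv$ when $\operatorname{dist}(u,v)\le4a$, and an arc $\rho v$ when $\operatorname{dist}(Z,v)\le4a$. The new budget is $K'=1+\lfloor(K-|Z|)/a\rfloor$.

In a yes-instance, $S''\cup\{\rho\}$ is a $1$-cover of the new digraph. Conversely, if $M$ is an $h$-cover of the new digraph with $|M|\le cK'$, then $(M\setminus\{\rho\})\cup Z$ is a $4ah$-cover of the old one. Its size is at most $c+(K-|Z|)/2+|Z|\le K$. □

### 4.2. The Network

Fix an integer $L\ge2$ and a digraph with vertex set $U$. An *address* is a finite sequence $\sigma$ of integers from $\{1,\dots,L-1\}$, and its *weight* $\|\sigma\|$ is the sum of its entries. An address is *light* when $\|\sigma\|<2L$, and *heavy* otherwise. The number $Q$ of light addresses, including the empty one, depends only on $L$.

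We build a graph $H$ with edges of unit length. It has a *root* $r$, and a *site* $u_\sigma$ for each $u\in U$ and each light address $\sigma$. It also has *clients*, each with an address and a label in $U$. A client owns paths of $L$ edges, called its *links*, whose interior vertices are new.

1. For each $v\in U$, there is a client $x_v$ with label $v$ and the empty address.
2. A client with label $v$ and a light address $\sigma$ owns a link to $u_\sigma$ for each $u$ with $\operatorname{dist}(u,v)\le1$, including $u=v$. The $s$-th interior vertex of this link, counted from the owner, is a client with label $u$. Its address is $\sigma$ followed by $s$.
3. A client with a heavy address owns one link to $r$. The interior vertices of this link are not clients.

The *level* of a client is the number of entries in its address, which is at most $2L$. Thus, $H$ has size polynomial in $|U|$. The site $u_\sigma$ receives the label $u$ and a level one larger than the number of entries in $\sigma$. These agree with the label and level of the interior vertices of all links that end at $u_\sigma$. The interior vertices of a link to $r$ inherit the label and level of the owner.

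We define the *depth* $g$ of the vertices as follows.

- A client with address $\sigma$ has depth $\|\sigma\|$, and the site $u_\sigma$ has depth $\|\sigma\|+L$.
- The $i$-th vertex after a heavy client $z$ on its link has depth $\min\{g(z)+i,3L\}$. In particular, $g(r)=3L$.

The depths of adjacent vertices differ by at most one, and $g(x_v)=0$. Therefore,

$$d_H(x_v,z)\ge g(z)\qquad\text{for all }v\in U\text{ and all vertices }z. \tag{1}$$

We draw $H$ on the horizontal axis, placing each vertex $z$ at the coordinate $\eta(z)=\max\{L-g(z),0\}$. The ends of an edge either differ by one in their coordinates or both lie at the origin. In the latter case, we draw the edge as two segments with a bend at coordinate $1/2$. Every edge of $H$ thus has length one. We extend $\eta$ to all points of $H$ as their coordinate. The root and all sites lie at the origin.

The network $G$ consists of $H$ and its mirror image $\bar H$ on the negative axis, with the two roots identified. Let $k=2QK$.

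### 4.3. Useful Shortcuts

**Lemma 9** *We have $\operatorname{diam}(G)=6L$. If the digraph has a $1$-cover of size at most $K$, then $\operatorname{opt}_k(G)\le2L+2$.*

PROOF. From a light client, one step along a link leads to a client whose weight is larger by one. Hence, a light client with address $\sigma$ is within distance $3L-\|\sigma\|$ of $r$, and a heavy client is within distance $L$ of $r$. Every point of $H$ lies on a link to $r$ or within distance one of a client with positive weight. Thus, every point is within distance $3L$ of $r$. By (1), the distance between $x_v$ and its mirror image is at least $6L$.

Let $S$ be a $1$-cover. In both halves of $G$, we join $r$ to the sites $u_\sigma$ for all $u\in S$ and all light $\sigma$. These are at most $k$ shortcuts of length zero. Every client now owns a link to $r$ or to one of these sites. Hence, every point is within distance $L+1$ of $r$. □

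**Lemma 10** *Let $v\in U$, and let $p$ be a vertex of $H$ with $d_H(x_v,p)+\eta(p)<3L$. Then $p\neq r$, and the label $u$ of $p$ satisfies $\operatorname{dist}(u,v)\le2L$.*

PROOF. Let $P$ be a shortest path from $x_v$ to $p$. Since $\eta$ changes by at most one per edge, every vertex $z$ of $P$ satisfies

$$d_H(x_v,z)+\eta(z)<3L. \tag{2}$$

By (1), the path $P$ avoids $r$.

We claim that $P$ never steps from the interior of a link to the owner of that link. Assume otherwise, and consider the first such step, with owner $z$. The path did not enter this link from $z$, because $P$ is simple. It did not enter from a link owned by an interior vertex, because that would be an earlier step of the same kind. Hence, $P$ entered at the far end and traversed the entire link. The far end is a site $u_\sigma$, where $\sigma$ is the address of $z$. We obtain

$$
\begin{aligned}
d_H(x_v,z)+\eta(z)&= d_H(x_v,u_\sigma)+L+\eta(z)\\
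&\ge(\|\sigma\|+L)+L+\eta(z) &&(\text{by (1)})\\
&\ge3L &&(\eta(z)\ge L-\|\sigma\|).
\end{aligned}
$$

This contradicts (2) and proves the claim.

Consequently, every step of $P$ preserves the label and the level, except for a step from a light client into one of its links. Such a step raises the level by one and replaces the label $w$ with a label $w'$ such that $\operatorname{dist}(w',w)\le1$. The path starts with label $v$ at level zero, and no level exceeds $2L$. □

**Theorem 11** *For all fixed $\varepsilon>0$ and $c\ge1$, it is NP-hard to distinguish the following cases for a geometric network $G$ and an integer $k$.*

1. *We have $(3-\varepsilon)\operatorname{opt}_k(G)<\operatorname{diam}(G)$.*
2. *No set of at most $ck$ shortcuts is useful for $G$.*

PROOF. We may assume that $c$ is an integer. Choose $L$ with $6L/(2L+2)>3-\varepsilon$. We build $G$ from an instance of Lemma 8 with parameters $2L$ and $8cQ$. By Lemma 9, a yes-instance leads to the first case.

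Suppose the digraph has no $2L$-cover of size at most $8cQK$, and let $F$ be a set of at most $ck=2cQK$ shortcuts. For each endpoint of a shortcut, we choose a unit edge that contains it and mark both ends of that edge. The marked vertices in $H$ and $\bar H$ carry at most $8cQK$ labels in total. Hence, there is a vertex $v\in U$ with $\operatorname{dist}(u,v)>2L$ for each of these labels $u$.

By Lemma 10, the inequality

$$d_H(x_v,p)+\eta(p)\ge3L \tag{3}$$

holds when $p$ is the root or a marked vertex of $H$. It also holds for every shortcut endpoint $p\in H$. Indeed, a shortest path from $x_v$ to $p$ passes through a marked end $z$ of the chosen edge, and $\eta(z)\le d_H(z,p)+\eta(p)$. The same is true in $\bar H$, where $\eta$ denotes the distance from the origin.

Consider a path in $G+F$ from $x_v$ to its mirror image $\bar x_v$. It contains the root or a shortcut endpoint. Let $p$ be the first such point and $q$ the last. The path stays in $H$ up to $p$, and it stays in $\bar H$ from $q$ onwards. Since $|pq|=\eta(p)+\eta(q)$, its length is at least

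$$d_H(x_v,p)+\eta(p)+\eta(q)+d_{\bar H}(q,\bar x_v)\ge6L$$

by (3). As $\operatorname{diam}(G)=6L$, the set $F$ is not useful. □

The drawing in Theorem 11 is degenerate. The lower bound on the ratio does not depend on this.

**Corollary 12** *Let $\varepsilon>0$ and $c\ge1$ be fixed. Unless P = NP, no polynomial-time algorithm finds at most $ck$ shortcuts $F$ with $\operatorname{diam}(G+F)\le(3-\varepsilon)\operatorname{opt}_k(G)$. This holds even when the vertices of $G$ are distinct and no three are collinear.*

PROOF. We move each vertex by at most $\theta$ to a rational point so that the vertices are in general position. Points of the two networks correspond by their relative positions on the edges, and so do shortcuts. Each edge and each shortcut changes in length by at most $2\theta$. A simple path traverses each of them at most once in total. Hence, $\operatorname{diam}(G+F)$ changes by at most $2\theta(n+|F|)$.

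For $|F|\le ck$, an inverse polynomial $\theta$ makes this change smaller than any given constant. The gap between $2L+2$ and $6L$ therefore still exceeds $3-\varepsilon$. □

The shortcuts in Lemma 9 join vertices, and the lower bound concerns the distance between two vertices. Thus, Theorem 11 and Corollary 12 also hold for the discrete problem.

## 5. Trees

For trees, we obtain hardness from a different effect. A single shortcut can serve both of its ends, and a tight budget can force every shortcut to do so. The shortcuts then form a matching that must also connect the rest of the tree well.

We reduce from 3-PARTITION, which is NP-hard even when its numbers are given in unary [18]. The input consists of positive integers $s_1,\dots,s_{3m}$ with sum $mB$. The question is whether they split into $m$ triples with sum $B$ each. Let $k=3m+mB$.

The tree $T$ has the following vertices.

| Vertices | Location | Joined to | Edge length |
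|---|---|---|---|
| $a$ | $(-4,12)$ | | |
| $b$ | $(4,12)$ | $a$ | 8 |
| $a'$ | $(-4,1)$ | $a$ | 11 |
| $b'$ and $b''$ | $(4,1)$ | $b$ | 11 |
| $3m$ *items* | $(-4,0)$ | $a'$ | 1 |
| $m$ *bins* | $(4,0)$ | $b'$ | 1 |
| $B$ *units* | $(4,0)$ | $b''$ | 1 |

We attach *arms* to the items, bins, and units. An *upper arm* runs from its *base* to a new vertex at $(0,3)$, its *port*, and on to a new leaf at $(0,36)$. A *lower arm* has its port at $(0,-3)$ and its leaf at $(0,-36)$. Every arm has length $5+33=38$. The base does not count as a point of the arm.

- The $j$-th item has one lower arm and $s_j$ upper arms.
- Each bin has three lower arms.
- Each unit has $m$ upper arms.

The items have $k$ arms in total, which we call *left arms*. The other $k$ arms are *right arms*. Finally, we attach pendant edges of length 30 in arbitrary directions: one at each bin, one at each unit, and $2k+1$ at each of $a$ and $b$.

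**Lemma 13** *If the desired triples exist, then $\operatorname{opt}_k(T)\le80$.*

PROOF. We match the ports of left arms with the ports of right arms by $k$ shortcuts of length zero. The lower arms of the items in the $i$-th triple are matched with the arms of the $i$-th bin. The $B$ upper arms of these items are matched with the $i$-th arms of the $B$ units.

Every port is now within distance 6 of $a'$ and within distance 17 of both $a$ and $b$. Every bin and every unit is at distance 5 from a port. This gives the following bounds.

1. Two ports are within distance 12, and $33+12+33\le80$.
2. A port is within distance 17 of $a$, of $b$, and of every bin and unit, and $33+17+30=80$.
3. Any two among $a$, $b$, the bins, and the units are within distance 20, and $30+20+30=80$. For a bin and a unit, we use the path through their common item. For the other pairs, we use the path in $T$.

These bounds cover all pairs of points on edges incident to leaves. The remaining edges of $T$ form a tree of diameter 42. Each of their points is therefore within distance $42+33$ of every point. □

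**Lemma 14** *If at most $k$ shortcuts bring all leaves of $T$ to pairwise distance less than $81$, then the desired triples exist.*

PROOF. Some pendant edge at $a$ contains no shortcut endpoint, except possibly $a$ itself. The same is true at $b$. Hence, the leaf of every arm is at distance less than 51 from both $a$ and $b$.

The *target* of a left arm is $b$, and the target of a right arm is $a$. The Euclidean distance from the base of an arm to its target is $\sqrt{208}>14$. A path that runs from a leaf along its entire arm and then to its target has length more than $38+14>51$. Thus, each of the $2k$ arms contains a shortcut endpoint. It follows that each arm contains exactly one endpoint and that there are no other endpoints.

Consider a shortcut $pq$. Let $t$ and $t'$ be the distances of $p$ and $q$ from the bases of their arms. The leaf of the arm of $p$ must reach its target via $pq$ and the base of the arm of $q$, and vice versa. Therefore,

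$$38-t+|pq|+t'+e<51\qquad\text{and}\qquad38-t'+|pq|+t+e<51,$$

where $e=\sqrt{208}$ if the two arms are on the same side, and $e=12$ otherwise. Adding the inequalities gives $|pq|+e<13$. Thus, $pq$ joins a left arm to a right arm, and $|pq|<1$.

The function $(4y-3x)/5$ has a unit gradient. It is at least $12/5$ on the upper left arms and at most $-12/5$ on the lower right arms. Hence, $pq$ does not join arms of these two kinds. By symmetry, it does not join a lower left arm to an upper right arm either. So $pq$ joins an item to a bin via lower arms, or an item to a unit via upper arms.

We call the path between the two bases via $pq$ a *bridge*. Comparing the horizontal coordinates of $p$ and $q$ gives $|pq|\ge8-\frac45(t+t')$. Every bridge therefore has length

$$t+|pq|+t'\ge10-|pq|/4>9.75 .$$

The pendant edges contain no shortcut endpoints, so every bin is at distance less than 21 from every unit. Consider a shortest path between a bin and a unit.

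1. Suppose it uses no bridge. Then it runs through $b$ and has length 24.
2. Suppose it uses one bridge. Then it also contains a path in $T$ from an item to a bin or a unit, which has length 32.
3. Suppose it uses at least three bridges. Then its length exceeds 29.
4. Suppose it uses two bridges and some further edge. Then it contains a path in $T$ between two distinct bases, which has length at least 2. Its length exceeds $21.5$.

All four cases are impossible, so the path consists of two bridges that meet at an item.

Each item has a bridge to exactly one bin, and each bin has three bridges. The bins thus partition the items into triples. The items of each triple have bridges to all $B$ units, and the $j$-th item has bridges to at most $s_j$ units. Hence, each triple has sum at least $B$. The total is $mB$, so each triple has sum exactly $B$. □

Lemmas 13 and 14, together with the perturbation from the proof of Corollary 12, give the following.

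**Theorem 15** *For geometric trees, it is NP-hard to approximate $\operatorname{opt}_k$ within any fixed ratio below $81/80$. This holds for vertices in general position, and it holds for the discrete problem.* □

## 6. Conclusion

Unless P = NP, the approximation threshold for minimizing the diameter of a geometric network with $k$ shortcuts is three. It is the same for the continuous and the discrete diameter, and it does not drop when the budget grows by a constant factor. Theorem 11 also shows that the least number of shortcuts that reduce the continuous diameter of a network cannot be approximated within any constant factor. Hence, no efficiently testable condition characterizes this number for general networks.

Our results do not settle the corresponding question of De Carufel et al. [1] for trees. Nor do they determine the approximation threshold for trees, which lies between $81/80$ and three. Both of our reductions use crossing edges, so networks without crossings may admit better ratios. Finally, the exponent in the running time of Theorem 6 depends on $\varepsilon$ because we guess the core. It would be interesting to find a core without exhaustive search.
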